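\documentclass{scrartcl}
\usepackage{tikz}
\usepackage{amsthm}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}

\title{The Surrounding Cop Number of Graphs on the Torus and the Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the surrounding variant of cops and robber, the cops win by occupying all neighbours of the robber. Let $s(G)$ be the least number of cops who can achieve this on $G$. We show that $s(G)\le 7$ whenever $G$ embeds in the torus, the Klein bottle, or the projective plane. For the first two surfaces this is best possible. In particular, it closes the gap left by the upper bound of $8$ which Bradshaw and Hosseini proved for toroidal graphs.
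\end{abstract}

\section{Introduction}

In the game of cops and robber, several cops and one robber take turns moving along the edges of a graph, and the cops try to land on the robber's vertex. The game goes back to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q83}. The least number of cops who can force a capture on $G$ is the \emph{cop number} $c(G)$, introduced by Aigner and Fromme~\cite{AF}.

Much of the work on this parameter concerns graphs on surfaces. Planar graphs satisfy $c(G)\le 3$, see~\cite{AF}. For the torus, the bounds of $5$ by Quilliot~\cite{Q85} and $4$ by Schroeder~\cite{Sch} were improved to the optimal value $3$ by Lehner~\cite{Leh}, who moved the game to an infinite cover in which the cops may teleport. Recently Lehner and Sun~\cite{LS} showed that three cops still win on the torus if only two of them may move at a time. They work in a cylindrical cover, and group the periodic geodesics of this cover into \emph{bands} which are taken away from the robber one at a time.

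Burgess, Cameron, Clarke, Danziger, Finbow, Jones, and Pike~\cite{Bur} proposed a variant in which capture is not enough. The robber may not end his move on a vertex occupied by a cop, and the cops win once they occupy all of his neighbours. The least number of cops needed is the \emph{surrounding cop number} $s(G)$. It is at least $c(G)$, and can be far larger; see~\cite{JSU} for a comparison of this and related parameters.

Bradshaw and Hosseini~\cite{BH} studied the surrounding game on surfaces. They proved that $s(G)\le 7$ for planar graphs and gave a planar graph which needs $6$ cops. Adapting the method of~\cite{Leh}, they also obtained $s(G)\le 8$ for toroidal graphs. Since it is easy to find toroidal graphs which need $7$ cops (see Proposition~\ref{prop:lower}), this left two possible values for the maximum. We determine which of them is correct.

\begin{theorem}\label{thm:main}
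If a finite connected graph $G$ embeds in the torus, the Klein bottle, or the projective plane, then $s(G)\le 7$. On the torus and on the Klein bottle there are graphs with $s(G)=7$.
\end{theorem}

The case of the projective plane follows quickly from the planar bound. For the plane and the projective plane we do not decide whether the maximum is $6$ or $7$.

As observed in~\cite{BH}, it takes three cops to keep the robber off a geodesic, but two are enough if the geodesic has no bypath on the robber's side. We therefore keep the robber between two paths of the cheaper kind and use the other three cops to split his territory. Following~\cite{LS}, we do this in a cylindrical cover, where we split along periodic geodesics and remove a whole band in each phase. The cops' positions are described by the two ends of the \emph{wide shadow}, a notion due to Gonz\'alez Hermosillo de la Maza and Mohar~\cite{GM}.

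Two difficulties arise because the geodesics are infinite and no cop is spare. The first is that a lone cop cannot reach his post on an infinite geodesic, even by teleporting, because the robber can run away whenever he approaches. We deal with this by choosing a geodesic which weaves back and forth between the two boundaries of its band. A robber who keeps running cannot cross it even if only two cops are in place, and so he eventually finds himself outside the band; see Lemma~\ref{lem:width}. The second difficulty is that an infinite geodesic may have infinitely many bypaths, so they cannot be removed one by one as in~\cite{BH}. Here we reroute the geodesic along the boundary of its band everywhere except near the robber, which costs no moves and leaves only finitely many bypaths; see Lemma~\ref{lem:periodictight}.

\section{Preliminaries}

All graphs are simple and locally finite, and all drawings are piecewise linear. We identify a set $R$ of vertices with the subgraph it induces, and write $N(R)$ for the set of vertices outside $R$ which have a neighbour in $R$.

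\subsection{Paths and Geodesics}

We write paths as sequences $W=(w_i)_{i\in I}$, where $I$ is either a finite interval of integers or $\mathbb Z$. In the latter case $W$ is a \emph{double ray}. The subpath of $W$ between two of its vertices $u$ and $v$ is denoted by $uWv$. We call $W$ a \emph{geodesic} of a graph if $d(w_i,w_j)=|i-j|$ in this graph for all $i,j\in I$. An integer-valued function on the vertices is \emph{Lipschitz} if its values at adjacent vertices differ by at most $1$.

We use the following consequence of the Jordan curve theorem. Let $D$ be one of the two open discs bounded by a Jordan curve $J$ in the sphere, and let $Y$ be an arc with ends on $J$ and interior in $D$. Then $D\setminus Y$ consists of two open discs, each bounded by $Y$ and one of the two subarcs of $J$ between the ends of $Y$.

\subsection{Periodic Covers}

A graph $\hat G$ is a \emph{cover} of $G$ if there is a surjection $\phi\colon V(\hat G)\to V(G)$ which maps the neighbours of each vertex $v$ bijectively to the neighbours of $\phi(v)$. The covers we use are those of~\cite{LS}.

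\begin{lemma}\label{lem:cover}
Let $G$ be as in Theorem~\ref{thm:main}. Then $G$ has a connected cover $\hat G$ of one of the following two kinds.
\begin{enumerate}
\item $\hat G$ is finite and planar.
\item $\hat G$ is drawn in the cylinder $\mathbb R\times\mathbb R/\mathbb Z$, the shift $\sigma\colon(x,y)\mapsto(x+1,y)$ induces an automorphism of $\hat G$ with finitely many orbits, and $\phi\circ\sigma=\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sphere covers the projective plane. The cylinder covers the torus, which in turn covers the Klein bottle. Let $\hat G$ be a component of the preimage of $G$ in the sphere or the cylinder. If $\hat G$ is finite, then it is planar. Otherwise it lies in the cylinder and contains two vertices from one orbit of the shift, so it is invariant under a power of the shift. Rescaling the first coordinate gives the second outcome.
\end{proof}

In the second case, a subgraph is \emph{periodic} if it is invariant under $\sigma^k$ for some $k\ge1$. By the argument just given, every infinite component of a periodic subgraph is periodic.

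\begin{remark}\label{rem:strip}
Let $P$ be a periodic geodesic double ray of $\hat G$. Its quotient by a suitable power of $\sigma$ is a non-separating simple closed curve in a torus. Hence cutting the cylinder along $P$ gives a strip $\mathbb R\times[0,1]$ on which this power acts as a translation. The graph $\hat G$ turns into a graph $H$ drawn in the strip, with one copy of $P$ on each boundary component. An edge which was attached to $P$ is now attached to the copy on the corresponding side.
\end{remark}

A \emph{line} of $H$ is a double ray $(w_i)$ which tends to the left end of the strip as $i\to-\infty$ and to the right end as $i\to\infty$. Every point of the strip which is not on a line lies either \emph{above} or \emph{below} it. Adding one point at each end turns the strip into a closed disc, which we view as part of the sphere. Lines then become arcs between the two ends, and two disjoint lines form a Jordan curve.

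The \emph{width} of a subgraph of $H$ is the largest number of pairwise disjoint lines it contains. It is finite, because every line uses one of the finitely many edges which meet $\{0\}\times[0,1]$.

\subsection{The Surrounding Game}

The cops choose their starting vertices first, and the robber then chooses an unoccupied vertex. From then on the two sides alternate, beginning with the cops. In a move, each piece of the moving side either stays or steps to a neighbour. Cops may share a vertex with each other and may step onto the robber, but the robber must end each of his moves on an unoccupied vertex. The cops win if at some point all neighbours of the robber are occupied. In particular they win if he has no legal move. We denote the robber's current vertex by $r$.

On a cover of the second kind we also consider the \emph{$\sigma$-game}, in which each cop may \emph{teleport} from his vertex $v$ to any $\sigma^k(v)$ before he moves. The next lemma is the analogue of results in~\cite{CFJT,Leh} for the classical game.

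\begin{lemma}\label{lem:project}
If $k$ cops win the surrounding game or the $\sigma$-game on $\hat G$, then $s(G)\le k$.
\end{lemma}

\begin{proof}
Lift the robber's walk from $G$ to $\hat G$. The lift is a legal play against the cops in $\hat G$ as long as the cops in $G$ stand on the images of their positions, since an occupied vertex of $\hat G$ has an occupied image. Teleporting does not change these images. Once the lifted robber is surrounded, so is the real one.
\end{proof}

If the robber is kept off the path $P$ in Remark~\ref{rem:strip}, then we may regard him as moving in $H$, where a vertex counts as occupied if the corresponding vertex of $\hat G$ is. A cop who has no current duty is called \emph{free}. Since $\hat G$ is connected, a free cop can walk to any prescribed vertex.

\section{Bands and Tracks}

Let $K$ be a connected graph with a geodesic $P=(p_i)_{i\in I}$. For a vertex $y$ of $K$ put
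\[
f(y)=\min_{i\in I}\bigl(i+d(y,p_i)\bigr),\qquad g(y)=\max_{i\in I}\bigl(i-d(y,p_i)\bigr),
\]
with distances measured in $K$. The triangle inequality gives $j-d(y,p_j)\le i+d(y,p_i)$ for all $i,j\in I$, so both values exist and $g\le f$. Both functions are Lipschitz, and $f(p_i)=g(p_i)=i$. The vertices $p_i$ with $g(y)\le i\le f(y)$ form the wide shadow of $y$ in the sense of~\cite{GM}.

The \emph{band} of $P$ is the set $\B$ of all vertices $y$ with $f(y)=g(y)$, and we call this common value the \emph{level} of $y$. When $P$ is periodic, this is the band defined in~\cite{LS}, although we shall not need this. A \emph{forward edge} is an edge from a vertex of $\B$ to a vertex of $\B$ on the next higher level, and a \emph{forward path} is a path consisting of forward edges. A \emph{track} is a forward path $W=(w_i)_{i\in I}$ in which $w_i$ has level $i$. Thus $P$ is a track, and every track is a geodesic because $f$ is Lipschitz.

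\begin{lemma}\label{lem:band}
\begin{enumerate}
\item Every vertex of $\B$ lies on a track which agrees with $P$ outside a finite set. If $P$ is finite, then all tracks have the same endpoints.
\item If $y$ is adjacent in $K$ to a vertex of $\B$ on level $i$, then $f(y)-1\le i\le g(y)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\B$, and choose $i$ and $j$ with $i+d(y,p_i)=j-d(y,p_j)$. Then there is a path of length $j-i$ from $p_i$ through $y$ to $p_j$. Its vertex $v$ at distance $t$ from $p_i$ satisfies $f(v)\le i+t\le g(v)$, so this is a forward path. Substituting it for $p_iPp_j$ gives the required track. It also shows that the endpoints of $P$ are the only vertices on their levels. The second part holds because $f$ and $g$ are Lipschitz.
\end{proof}

For the rest of this section, $K$ is a non-empty connected periodic subgraph of $\hat G$ or of $H$. The following fact is known, see~\cite{PW}; we include a short proof.

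\begin{lemma}\label{lem:periodicgeodesic}
$K$ contains a periodic geodesic double ray.
\end{lemma}

\begin{proof}
Let $\tau$ be a positive power of $\sigma$ which preserves $K$. Say that a walk from a vertex $v$ to $\tau^k(v)$ has \emph{winding number} $k$. If such a walk is longer than the number of $\tau$-orbits, then it can be split into two shorter walks whose winding numbers add up to $k$. Hence, among walks with positive winding number $k$, there is one which minimises the length divided by $k$. Concatenate its images under all powers of $\tau^k$. Any subwalk made of whole copies is as short as possible, so the result is a geodesic.
\end{proof}

Now let $P$ be a periodic geodesic double ray of $K$, and let $\tau$ be a positive power of $\sigma$ preserving $K$ and $P$. We choose the indices so that $\tau(p_i)=p_{i+L}$ with $L>0$. Then $f\circ\tau=f+L$ and $g\circ\tau=g+L$. It follows that $\B$ is periodic, that $f-g$ is bounded, and that $f$ and $g$ take each value only finitely often. In the strip, every track is a line.

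\begin{lemma}\label{lem:connect}
Let $W$ be a periodic track and let $y\in\B$. Then there is a forward path from $y$ to $W$, and there is a forward path from $W$ to $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:band}, there are forward paths from $y$ to $P$ and from $P$ to $w_0$. Translate the second path far to the right by a power of $\tau$ which preserves $W$, and join the two along $P$. The other statement is symmetric.
\end{proof}

The next lemma is a version of the most counter-clockwise geodesics of~\cite{LS}. Left and right refer to the sides of a track as it is traversed in the forward direction.

\begin{lemma}\label{lem:extremal}
There is a periodic track $T^+$ from which no forward edge leaves on the left, and a periodic track $T^-$ from which no forward edge leaves on the right. In the strip, no vertex of $\B$ lies above $T^+$ or below $T^-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:band}, a forward edge starts at every vertex of $\B$. Begin with any forward edge. Having entered a vertex along an edge $e$, leave it along the outgoing forward edge which comes first after $e$ in clockwise order. This rule commutes with $\tau$, and there are finitely many orbits of edges. Hence two edges of the resulting ray lie in the same orbit, and the translates of the segment between them form a periodic track $T^+$. By construction, no forward edge leaves $T^+$ on the left.

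In the strip, the left side is the upper side. If some $y\in\B$ were above $T^+$, then a forward path from $T^+$ to $y$ would have to leave $T^+$ on the left. Such a path exists by Lemma~\ref{lem:connect}, so there is no such $y$. The construction of $T^-$ is symmetric.
\end{proof}

In the last two lemmas of this section we assume that $K\subseteq H$.

\begin{lemma}\label{lem:stable}
Let $W$ be a track and let $F$ be a finite set of vertices. For all sufficiently large $n$ the following holds. If a track $W'$ agrees with $W$ at all indices in $[-n,n]$, then each vertex of $F$ lies above, on, or below $W'$ according as it lies above, on, or below $W$.
\end{lemma}

\begin{proof}
View the strip as a subset of the plane. Join each vertex of $F$ above $W$ to a point above the strip by an arc which avoids $W$, and treat the vertices below $W$ likewise. These arcs and $F$ form a compact set. If $n$ is large, this set meets no forward edge with an end outside the levels in $[-n,n]$. Hence the arcs avoid $W'$, and $W'$ contains the same vertices of $F$ as $W$.
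\end{proof}

We can now construct the weaving geodesic mentioned in the introduction, see Figure~\ref{fig:weave}.

\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\fill[gray!15] (0,1) rectangle (12,2);
\draw (0,0)--(12,0) node[right]{$J_2$};
\draw (0,1)--(12,1) node[right]{$T^-$};
\draw (0,2)--(12,2) node[right]{$T^+$};
\draw (0,3)--(12,3) node[right]{$J_1$};
\draw[very thick] (0,2)--(2,2)--(3,1)--(5.5,1)--(6.5,2)--(9,2)--(10,1)--(12,1);
\node at (2.9,1.6) {$Z$};
\fill (10.5,1) circle (2.2pt);
\fill (11,1) circle (2.2pt);
\fill (11,1.5) circle (1.5pt) node[right]{$r$};
\draw[dashed,->] (10.9,1.55)--(10,1.7)--(9.2,2.4)--(7.7,2.4);
\end{tikzpicture}
\caption{The track $Z$ weaves between the boundaries of the band (shaded). A robber who runs to the left and stays above $Z$ must pass above $T^+$.}
\label{fig:weave}
\end{figure}

\begin{lemma}\label{lem:weave}
There is a periodic track $Z$ such that, for each $T\in\{T^+,T^-\}$, there are arbitrarily small integers $m$ with the following property. If $g(y)=m$, then $Z$ and $T$ agree at the indices $f(y)-1$ and $f(y)$, and $y$ lies above (below) $Z$ if and only if it lies above (below) $T$.
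\end{lemma}

\begin{proof}
Replacing $\tau$ by a power, we may assume that it preserves $T^+$ and $T^-$. Apply Lemma~\ref{lem:stable} to the finite set $g^{-1}(0)$ and translate by powers of $\tau$. We obtain an $n$ such that, for every $a\in\mathbb Z$, any track which agrees with $T$ on $[aL-n,aL+n]$ has the required property for $m=aL$.

Using Lemma~\ref{lem:connect}, build a forward path as follows. Follow $T^+$ from index $-n$ to index $n$, and then go over to $T^-$. Follow $T^-$ through some interval $[aL-n,aL+n]$, and then return to $T^+$. Finally follow $T^+$ up to an index of the form $bL-n$. The images of this path under the powers of $\tau^b$ form the track $Z$.
\end{proof}

\section{Guarding with Two or Three Cops}

Let $K$, $P$, $f$, $g$, and $\B$ be as at the beginning of the previous section, and assume that the robber moves in $K$. Let $W$ be a track and let $h$ be a Lipschitz function on $K$. A cop \emph{follows $h$ on $W$} if after every move of the cops he stands on $w_i$, where $i$ is the element of $I$ closest to $h(r)$. A cop who is in this position once can maintain it indefinitely. We use three formations.
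\begin{itemize}
\item A \emph{lower pair} on $W$ consists of two cops following $f-1$ and $f$.
\item An \emph{upper pair} on $W$ consists of two cops following $g$ and $g+1$.
\item A \emph{full guard} on $W$ is either a lower pair together with a cop following $g+1$, or an upper pair together with a cop following $f-1$.
\end{itemize}
Reversing the indices exchanges lower and upper pairs, and the two types of full guard. The first two parts of the next lemma correspond to the guarding lemmas of~\cite{BH}.

\begin{lemma}\label{lem:guard}
Let $W$ and $W'$ be tracks. The following statements hold after every move of the cops, where neighbours are taken in $K$.
\begin{enumerate}
\item If $r\notin\B$, then a lower pair on $W$ occupies all neighbours of $r$ on $W$, and so does an upper pair.
\item A full guard on $W$ occupies all neighbours of $r$ on $W$, and it occupies $r$ if $r\in W$.
\item A lower pair on $W$ and an upper pair on $W'$ together occupy all neighbours of $r$ in $W\cap W'$.
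\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_i$ be a neighbour of $r$. By Lemma~\ref{lem:band} we have $f(r)-1\le i\le g(r)+1$. If $r\notin\B$, then $g(r)+1\le f(r)$, so $i$ lies in both $\{f(r)-1,f(r)\}$ and $\{g(r),g(r)+1\}$. This proves all three statements for $r\notin\B$. If $r\in\B$ has level $\ell$, then $i\in\{\ell-1,\ell,\ell+1\}$. A full guard covers these three indices, and so do a lower and an upper pair together.
\end{proof}

In particular, a full guard forces the robber off its track and keeps him off. Cops are brought into position as follows.

\begin{lemma}\label{lem:catch}
Let $W$ be a track and let $h$ be a Lipschitz function on $K$.
\begin{enumerate}
\item A free cop can start following $h$ on $W$ after finitely many moves, unless the robber visits infinitely many vertices.
\item If $W$ is periodic and two cops are free, then in the $\sigma$-game one of them can start following $h$ on $W$ after finitely many moves.
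\end{enumerate}
\end{lemma}

\begin{proof}
The target vertex moves by at most one step along $W$ per round. It therefore cannot pass a cop on $W$ without giving him the chance to step onto it. For the first part, the cop walks to $W$ and then moves towards the target. If he never reaches it, then he moves in one direction forever, so $h(r)$ is unbounded. For the second part, both cops walk to $W$, teleport to opposite sides of the target, and move towards each other.
\end{proof}

\section{Proof of the Main Result}

Most of this section is devoted to the following theorem.

\begin{theorem}\label{thm:cover}
Seven cops win the $\sigma$-game on every cover $\hat G$ of the second kind in Lemma~\ref{lem:cover}.
\end{theorem}

The cops begin by keeping the robber off a periodic geodesic, after which the game takes place in the graph $H$ of Remark~\ref{rem:strip}. We say that some cops \emph{block} a subset $X$ of the sphere if, after every move of the cops, they occupy all neighbours of the robber which lie in $X$.

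At the end of each phase we have a connected set $R$ of vertices containing the robber, called the \emph{territory}, and a Jordan curve $J$. This curve bounds an open disc $D$ and is divided into two arcs $J_1$ and $J_2$ with the same endpoints. We call these data a \emph{valid configuration} if the following hold.
\begin{enumerate}
\item[(V1)] The vertices of $R$, and the interiors of all edges with an end in $R$, lie in $D$. Moreover $N(R)\subseteq J$.
\item[(V2)] For $i=1,2$, two cops have a strategy which blocks $J_i$ as long as the robber stays in $R$.
\item[(V3)] Either $R$ is finite, or $R$ is periodic and $J_1$ and $J_2$ are disjoint lines.
\end{enumerate}
In a valid configuration the robber cannot leave $R$, and three cops are free. Note that cops who block an arc continue to do so when the arc or the territory is made smaller.

Between two valid configurations the cops pass through \emph{weakly valid} ones. These satisfy (V1) and the following conditions.
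\begin{enumerate}
\item[(W1)] Two cops have a strategy which blocks $J_2$ as long as the robber stays in $R$.
\item[(W2)] There is a connected graph $K\subseteq H$ with a geodesic, and a track $W\subseteq J_1$ for this geodesic, such that $N(R)\cap J_1\subseteq W$. The territory $R$ is a component of $K-W$, and $K$ contains all edges of $H$ inside $R$ and between $R$ and $W$.
\item[(W3)] Three cops form a full guard on $W$.
\item[(W4)] Either $R$ is finite, or $J_1=W$ and $J_2$ are disjoint lines.
\end{enumerate}
Again the robber cannot leave $R$, but now only two cops are free.

The plan is as follows. Lemmas~\ref{lem:tight} and~\ref{lem:periodictight} show how to replace a full guard by a pair. Lemma~\ref{lem:start} then produces a first valid configuration, Lemma~\ref{lem:finite} wins the game from a finite territory, and Lemma~\ref{lem:width} decreases the width of an infinite territory.

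The first lemma is a variant of the path-switching argument of Bradshaw and Hosseini~\cite{BH}, stated so that it also applies to infinite tracks.

\begin{lemma}\label{lem:tight}
Consider a weakly valid configuration in which $R\cap\B$ is finite. The cops have a strategy which keeps the robber in $R$ and, unless he visits infinitely many vertices, leads to one of the following.
\begin{enumerate}
\item A valid configuration with a finite territory contained in $R$.
\item A configuration satisfying \textup{(V1)} and \textup{(V2)} whose arcs are a track and the line $J_2$, and whose territory is an infinite component of $K-\B$ contained in $R$.
\end{enumerate}
Throughout this strategy there is a lower or an upper pair on some track contained in $W\cup(R\cap\B)$.
\end{lemma}

\begin{proof}
We use induction on $|R\cap\B|$. If $R\cap\B=\emptyset$, then by Lemma~\ref{lem:guard} the pair inside the full guard blocks $W$, and hence $J_1$. Moreover $R$ is a component of $K-\B$, so we have one of the two outcomes.

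Now assume that $R\cap\B\neq\emptyset$. A \emph{bypath} is a forward path $Y$ from some $w_j$ to some $w_k$ whose interior is non-empty and contained in $R$. Every $y\in R\cap\B$ lies on a bypath. Indeed, follow a track through $y$ in both directions. It leaves $R$, because $R\cap\B$ is finite and finite tracks end on $W$, and it can only do so at vertices of $W$. There are only finitely many bypaths.

A bypath $Y$ divides $D$ into two discs, and we call the one bounded by $Y\cup w_jWw_k$ the \emph{lens} of $Y$. Choose $Y$ so that its lens $\Lambda$ is minimal under inclusion, see Figure~\ref{fig:lens}. By (W4), $\Lambda$ contains only finitely many vertices of $R$. We claim the following.
\begin{enumerate}
\item[(a)] No vertex of $R\cap\B$ lies in $\Lambda$.
\item[(b)] No forward edge joins an interior vertex of $Y$ and an interior vertex of $w_jWw_k$, in either direction.
\end{enumerate}
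If (a) fails, follow a track through such a vertex in both directions until it first meets $Y\cup w_jWw_k$. If (b) fails, take such an edge. In both cases we obtain a forward path across $\Lambda$. Extend it along $Y$ at each end which is not yet on $W$. The result is a bypath whose lens is properly contained in $\Lambda$, a contradiction.

\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\fill[gray!15] (2,0)--(3,1.3)--(8,1.3)--(9,0)--cycle;
\draw[thick] (0,0)--(11,0) node[right]{$W$};
\draw[thick] (2,0)--(3,1.3)--(8,1.3)--(9,0);
\node[below] at (2,0) {$w_j$};
\node[below] at (9,0) {$w_k$};
\node at (3.4,1.55) {$Y$};
\node at (3.6,0.6) {$\Lambda$};
\fill (4.5,0) circle (2.5pt);
\fill (5.5,0) circle (2.5pt);
\node[below] at (5,-0.05) {$A$};
\draw[fill=white] (6.5,0) circle (2.5pt);
\node[below] at (6.5,-0.1) {$c$};
\fill (5.5,1.3) circle (2.5pt);
\fill (6.5,1.3) circle (2.5pt);
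\node[below] at (6,1.25) {$A'$};
\fill (5.5,2.1) circle (1.5pt) node[above]{$r$};
\end{tikzpicture}
\caption{Crossing a lens. Once the upper pair $A'$ is in position, the cop $c$ is no longer needed on $W$.}
\label{fig:lens}
\end{figure}

Let $W'$ be the track obtained from $W$ by substituting $Y$ for $w_jWw_k$. By symmetry we may assume that the full guard consists of a lower pair $A$ and a cop $c$ following $g+1$. Using the first part of Lemma~\ref{lem:catch}, the two free cops form an upper pair $A'$ on $W'$.

Suppose that from then on the robber is ever in $\Lambda$. His component of $R-Y$ is finite, and by (a) it avoids $\B$. Hence $A$ blocks $w_jWw_k$ and $A'$ blocks $Y$ by Lemma~\ref{lem:guard}, and we have the first outcome. We may therefore assume that he stays outside $\Lambda$.

We claim that $A$ and $A'$ together block $W$. Let $w_i$ be a neighbour of $r$. If $w_i\in W'$, then it is occupied by the third part of Lemma~\ref{lem:guard}. Otherwise $j<i<k$, so the edge $rw_i$ runs through $\Lambda$ and $r$ is an interior vertex of $Y$. By (b) the level of $r$ is $i$, and $w_i$ is occupied by the cop of $A$ who follows $f$.

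Thus $c$ is free. He starts following $f-1$ on $W'$, which together with $A'$ gives a full guard on $W'$. After his next move the robber is not on $W'$, so he lies in the disc of $D\setminus Y$ other than $\Lambda$. His component of $R-Y$ has no neighbour in the interior of $w_jWw_k$, and is therefore a component of $K-W'$. Substitute $Y$ for $w_jWw_k$ in $J_1$ and release $A$. This gives a weakly valid configuration whose territory contains fewer vertices of $\B$, and we conclude by induction.
\end{proof}

The territory beside a periodic track may contain infinitely many vertices of the band, and the robber need not stay in a finite set. The next lemma deals with both issues.

\begin{lemma}\label{lem:periodictight}
Let $Q$ be a line and let $K$ be a connected periodic induced subgraph of $H-Q$ with a periodic geodesic double ray, whose band is $\B$. Assume that no vertex of $K$ between $Q$ and a track has a neighbour outside $K\cup Q$. Suppose that
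\begin{itemize}
\item two cops block $Q$ as long as the robber stays in $K$,
\item three cops form a full guard on a periodic track $Z$, and
\item the robber is at a vertex of $K$ between $Z$ and $Q$.
\end{itemize}
Then the seven cops can reach a valid configuration whose territory is finite or contained in $K-\B$.
\end{lemma}

\begin{proof}
By symmetry, assume that $Q$ lies above $Z$. Let $T=T^+$ be as in Lemma~\ref{lem:extremal}. By Lemma~\ref{lem:connect}, for every $n$ there is a track $W$ which agrees with $Z$ on $[-n,n]$ and agrees with $T$ outside a finite set. Choose $n$ so large that the three cops are also in position on $W$ and, by Lemma~\ref{lem:stable}, the robber lies above $W$. From now on these cops guard $W$ instead of $Z$.

Let $R$ be the robber's component of $K-W$. With $J_1=W$ and $J_2=Q$ we have a weakly valid configuration. All but finitely many vertices above $W$ lie above $T$, so $R\cap\B$ is finite. The cops now play the strategy of Lemma~\ref{lem:tight}.

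All tracks contained in $W\cup(R\cap\B)$ agree with $T$ outside one finite set of indices. Recall that $f$ and $g$ take each value only finitely often. Hence all but finitely many $y\in R$ have the following two properties: $y$ lies above $T$, and when $r=y$, a lower or upper pair on any of these tracks is also in position on $T$.

If the robber ever visits such a vertex, then the pair provided by Lemma~\ref{lem:tight} switches to $T$. The robber's component of $K-T$ lies above $T$ and thus avoids $\B$, so this pair blocks $T$. Together with the pair blocking $Q$ we obtain (V1) and (V2). If he never visits such a vertex, then he stays in a finite set and the strategy of Lemma~\ref{lem:tight} succeeds.

In each case the new territory is finite, or it is a component of $K-\B$ between two disjoint lines. Infinite components of $K-\B$ are periodic, so (V3) holds as well.
\end{proof}

\begin{lemma}\label{lem:start}
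In the $\sigma$-game on $\hat G$, seven cops can reach a valid configuration.
\end{lemma}

\begin{proof}
Take a periodic geodesic double ray of $\hat G$, with functions $f$ and $g$ and band $\B$. By Lemma~\ref{lem:extremal} there is a periodic track $T=(t_i)$ from which no forward edge leaves on the left. Applying the second part of Lemma~\ref{lem:catch} three times, the cops form a full guard on $T$ which consists of an upper pair $A$ and a cop $c$ following $f-1$. This forces the robber off $T$.

Cut along $T$ to obtain $H$. Let $Q$ be the copy of $T$ to which the edges on the left of $T$ are attached, and let $Q'$ be the other copy. We claim that $A$ alone blocks $Q$. Suppose that $r$ is joined to $t_i$ by an edge on the left of $T$, and that $i\notin\{g(r),g(r)+1\}$. By Lemma~\ref{lem:band} we get $f(r)-1\le i\le g(r)-1$. So $r$ lies in $\B$ and has level $i+1$. Then $t_ir$ is a forward edge leaving $T$ on the left, a contradiction.

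Let $K$ be the component of $H-Q$ which contains $Q'$. If the robber is not in $K$, then his component of $H-Q$ is finite or periodic and has no neighbours on $Q'$. This is a valid configuration with arcs $Q'$ and $Q$.

Otherwise, note that $Q'$ is a periodic geodesic of $K$, and consider the functions it defines on $K$. Four cops are still free, so we can apply the second part of Lemma~\ref{lem:catch} three more times to form a full guard on $Q'$ with respect to these functions. The cop $c$ is then free. All edges leaving $K$ end on $Q$, so Lemma~\ref{lem:periodictight} applies with $Z=Q'$.
\end{proof}

The treatment of finite territories follows the planar strategies of~\cite{AF,BH}.

\begin{lemma}\label{lem:finite}
From a valid configuration with finite territory, the cops can surround the robber.
\end{lemma}

\begin{proof}
If $|R|=1$, then the robber is surrounded by (V2). It therefore suffices to reach a valid configuration with a smaller territory. Since $\hat G$ is connected and infinite, $N(R)\ne\emptyset$.

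Suppose first that $N(R)=\{p\}$, and let $x\in R$ be a neighbour of $p$. Two free cops walk to $p$ and $x$ and stay there. After his next move the robber lies in a component $R'$ of $R-x$, and $N(R')\subseteq\{p,x\}$. Take a Jordan curve through $p$ and $x$ which runs closely along both sides of the edge $px$, and let $D$ be the disc not containing this edge. Divide the curve into two arcs so that one of them contains both $p$ and $x$. This is a valid configuration with territory $R'$.

If $|N(R)|=2$, then two free cops can occupy both vertices of $N(R)$, and we may divide $J$ anew so that both lie on $J_1$. If $|N(R)|\ge3$, then one of the arcs contains two vertices of $N(R)$ anyway. So we may assume that $J_1$ contains at least two vertices of $N(R)$. Let $p$ and $p'$ be the first and the last of them, and let $J'$ be the subarc of $J_1$ between $p$ and $p'$.

Let $K$ be the graph on $R\cup\{p,p'\}$ whose edges are those with at least one end in $R$, and let $S$ be a shortest path from $p$ to $p'$ in $K$. By the first part of Lemma~\ref{lem:catch}, the three free cops can form a full guard on $S$. After his next move the robber lies in a component $R'$ of $K-S$, which is contained in one of the two discs of $D\setminus S$.

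If this disc is bounded by $S\cup J'$, take $S$ and $J'$ as the new arcs and release the cops blocking $J_2$. Otherwise substitute $S$ for $J'$ in $J_1$, keep $J_2$, and release the cops who blocked $J_1$. In the second case, all vertices of $N(R')$ on the new arc lie on $S$, by the choice of $p$ and $p'$. So both cases give a weakly valid configuration with territory $R'\subsetneq R$. As $R'$ is finite, Lemma~\ref{lem:tight} yields a valid configuration with territory contained in $R'$.
\end{proof}

It remains to make progress when the territory is infinite. This is where the weaving track is used.

\begin{lemma}\label{lem:width}
From a valid configuration with infinite territory, the cops can reach a valid configuration whose territory is finite or has smaller width.
\end{lemma}

\begin{proof}
Let $K$ be the territory, and say that the line $J_1$ lies above the line $J_2$. By Lemma~\ref{lem:periodicgeodesic}, $K$ has a periodic geodesic double ray. Let $f$, $g$, and $\B$ be its functions and its band in $K$. Since $\B$ contains a line, every subgraph of $K-\B$ has smaller width than $K$. It therefore suffices to reach a valid configuration whose territory is finite or contained in $K-\B$.

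Let $T^+$ and $T^-$ be as in Lemma~\ref{lem:extremal}, and let $Z=(z_i)$ be as in Lemma~\ref{lem:weave}. Three cops are free, so by applying the second part of Lemma~\ref{lem:catch} twice we can form a lower pair on $Z$. The last free cop $c$ walks to $Z$ and teleports to a vertex whose index exceeds $g(r)+1$. In each later move he steps onto $z_{g(r)+1}$ if he can, and otherwise decreases his index by one. The cops continue in this way until one of the following happens.
\begin{enumerate}
\item The cop $c$ follows $g+1$ on $Z$.
\item The robber lies above $T^+$ and the lower pair is also in position on $T^+$.
\item The robber lies below $T^-$ and the lower pair is also in position on $T^-$.
\end{enumerate}

We claim that one of these does happen. Suppose not. The difference between the index of $c$ and $g(r)+1$, measured after each move of the cops, is then always positive. It never increases, and it decreases unless the robber's last move decreased $g$. Hence from some point on, every move of the robber decreases $g(r)$ by exactly one.

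Such a move cannot end on $Z$. Indeed, if it leads from $y$ to $z_i$, then $i=g(y)-1$. By Lemma~\ref{lem:band} we have $f(y)-1\le i$, so $f(y)=g(y)$ and $i=f(y)-1$. But then $z_i$ is occupied by a cop of the lower pair.

So the robber eventually stays on one side of $Z$, while $g(r)$ runs through all sufficiently small integers. If he stays above $Z$, then Lemma~\ref{lem:weave} with $T=T^+$ shows that the second event occurs. If he stays below $Z$, then the same lemma with $T=T^-$ shows that the third event occurs. This proves the claim.

In the first case there is a full guard on $Z$. After his next move the robber lies between $Z$ and one of the two lines $J_1$ and $J_2$; call this line $Q$. Every track separates $J_1$ from $J_2$, so no vertex of $K$ between $Q$ and a track has a neighbour on the other line. We release the cops who block that other line and apply Lemma~\ref{lem:periodictight}.

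In the second case the lower pair switches to $T^+$. The robber's component of $K-T^+$ lies above $T^+$, so it avoids $\B$ and the pair blocks $T^+$ by Lemma~\ref{lem:guard}. This component is a component of $K-\B$ and hence finite or periodic. With the arcs $J_1$ and $T^+$ we have the desired valid configuration. The third case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The cops reach a valid configuration by Lemma~\ref{lem:start}. The width of the territory is a non-negative integer, so finitely many applications of Lemma~\ref{lem:width} make the territory finite. The cops then win by Lemma~\ref{lem:finite}.
\end{proof}

The matching lower bound is the degree argument used in~\cite{BH} for planar graphs.

\begin{proposition}\label{prop:lower}
The torus and the Klein bottle each contain a graph $G$ with $s(G)\ge7$.
\end{proposition}

\begin{proof}
Both surfaces contain a connected $6$-regular graph $G_0$, namely a suitable quotient of the triangular lattice. On the torus one may take $K_7$. Let $G$ be obtained by attaching a leaf to every vertex of $G_0$.

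Against six cops, the robber starts on an unoccupied vertex of $G_0$ and moves only when a cop steps onto his vertex. At that moment at most five of his six neighbours in $G_0$ are occupied, so he can stay in $G_0$. Every vertex of $G_0$ has degree $7$ in $G$, so he is never surrounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\hat G$ be the cover from Lemma~\ref{lem:cover}. If $\hat G$ is finite and planar, then seven cops win on $\hat G$ by the theorem of Bradshaw and Hosseini~\cite{BH} that every finite connected planar graph has surrounding cop number at most $7$. Otherwise seven cops win the $\sigma$-game on $\hat G$ by Theorem~\ref{thm:cover}. In both cases Lemma~\ref{lem:project} gives $s(G)\le7$. Proposition~\ref{prop:lower} shows that equality can hold on the torus and on the Klein bottle.
\end{proof}

\end{document}
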